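# Higgs boson pair production with full top quark mass dependence beyond NLO: a convergent heavy-top series matched to parton showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event generators for Higgs boson pair production are exact in the top quark mass only through NLO. The two-loop $hh$+jet and three-loop $hh$ amplitudes needed at NNLO are replaced by rescaled heavy-top limits. We prove that these amplitudes, and those with any number of loops and legs, are limits of explicit linear combinations of the coefficients of their large-mass expansion. This holds also above the top pair threshold, where the expansion itself diverges. Away from singular points, the error decreases exponentially with the number of coefficients. At two loops we prove, for every multiplicity, that the expansion converges for all $\hat s<4m_t^2$. Inserted into an NNLO matching formula, the approximants give showered event samples that converge in total variation to the sample with full mass dependence. The results are analytic, and no numerical implementation is presented.

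## 1 Introduction

Gluon fusion into two Higgs bosons is the main probe of the trilinear Higgs coupling at the LHC. It proceeds through a top quark loop, and most of its cross section lies above the top pair threshold. The limit of an infinitely heavy top quark (HEFT) distorts the distributions there, so event generators need the full mass dependence.

The leading order was computed in Ref. [1] and the NLO correction in the HEFT in Ref. [2]. The exact NLO result followed in Ref. [3]. Heinrich, Jones, Kerner, Luisoni and Vryonidou [4] matched it to a parton shower, using an interpolation grid for the two-loop $gg\to hh$ amplitude at fixed masses. Their calculation describes the tail of the $p_T^{hh}$ distribution at leading order, and they found that the shower can change it by more than a factor of two (see also Ref. [5]). Later generators replaced the grid by kinematic expansions [6].

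Beyond NLO, HEFT results have been combined with the known mass effects [7]. The most accurate showered predictions are the NNLO ones in GENEVA [8] and MiNNLO$_{\rm PS}$ [9]. Both lack the two-loop $hh$+jet amplitude and the three-loop $gg\to hh$ amplitude. They take these from the HEFT and rescale them by ratios of known matrix elements, which leaves an error that cannot be reduced systematically. Parts of the three-loop amplitude are known [10], and a locally finite two-loop integrand for multi-Higgs plus jet production was recently constructed [11].

The large-mass expansion (LME) in $1/m_t^2$ is much more accessible [12], since it reduces each diagram to vacuum and massless integrals [13]. It is normally trusted only below threshold. Padé reconstructions extend it above threshold for $2\to1$ and $2\to2$ processes [14], but they come without a convergence proof and, at higher loops, rely on threshold expansions as extra input. Auxiliary mass flow [15] continues a large-mass boundary condition through the lower half of the complex mass plane. It needs differential equations, and hence a reduction to master integrals.

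In this paper we use the same half-plane to show that the LME coefficients alone suffice. We prove the following.

1. The LME converges for sufficiently large mass at any loop order and multiplicity (Proposition 1). At two loops it converges up to the top pair threshold (Proposition 2).
2. Explicit weights sum it to the exact amplitude above threshold, with an exponentially small error (Theorem 1).
3. The resulting showered NNLO samples converge to the one with full mass dependence (Theorem 2).

The exact-mass matching of Ref. [4] is thereby extended to NNLO, and to NLO for the $p_T^{hh}$ tail, in the form of a convergent sequence. To our knowledge, no convergent expansion of the missing amplitudes above threshold was known before.

## 2 Details of the calculation

We consider two massless partons that produce Higgs bosons and any number of massless partons. The momenta are real and physical, the partonic energy is $\sqrt{\hat s}$, and no tree propagator is singular. Loops contain gluons, ghosts, massless quarks and top quarks. The Higgs self-coupling is arbitrary and enters through tree vertices.

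We keep the momenta, $m_h$ and the scale $\mu$ fixed, set $\mu=1$, and replace $m_t^2$ by a complex variable $z$. An *amplitude* $A(z)$ is any coefficient in the $\epsilon$ expansion of an $L$-loop helicity amplitude, whether bare, renormalised or infrared subtracted. Its physical value is $A(m_t^2-i0)$. We write $\mathbb H=\{{\rm Im}\,z<0\}$.

### 2.1 Virtual amplitudes at any loop order

**Proposition 1.** *At each phase space point, every amplitude has the following properties.*

*(a) It is holomorphic in $\mathbb H$, and $|A(z)|\le C(1+|z|)^K(1+|{\rm Im}\,z|^{-K})$ for some $C$ and $K$.*

*(b) There is a finite $R$ such that, for $|z|>R$,*
$$A(z)=\sum_{\lambda}\sum_{k=0}^{k_0}a_{\lambda k}\,z^{-\lambda}\ln^kz, \tag{1}$$
*with $\sum|a_{\lambda k}|r^{-\lambda}<\infty$ for all $r>R$. The exponents $\lambda$ are bounded below and have a common integer denominator.*

*(c) It continues holomorphically across the real axis, except at a finite set $\mathcal E$.*

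Asymptotic expansions are unique, so the $a_{\lambda k}$ are the usual LME coefficients.

The proof uses two published results.

- **Functional equation** [16]. For polynomials $f_1,\dots,f_n$ there are a nonzero polynomial $\mathsf b(s)$ and a differential operator $\mathsf P$, with coefficients polynomial in $s$ and in the variables, such that $\mathsf b(s)\prod f_j^{s_j}=\mathsf P\prod f_j^{s_j+1}$. Its use for Feynman integrals goes back to Tkachov [17].
- **Constructible functions** [18]. These are finite sums of products of globally subanalytic functions and logarithms of positive ones. Polynomials and $\arctan$ are globally subanalytic. If a constructible $f(x,y)$ is integrable in $x$ for every $y$, its integral is constructible in $y$. A constructible function of one variable is real analytic outside a finite set. For large $y$ it is a polynomial in $\ln y$ whose coefficients are convergent Puiseux series in $1/y$.

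Related finiteness properties of Feynman integrals are studied in Ref. [19].

*Proof.* After Feynman parametrisation, each diagram is a finite sum of integrals
$$J(z;s)=\int_{\rm simplex}\!dx\;\prod_e x_e^{s_e}\;\mathcal U^{s_U}\mathcal F^{s_F},\qquad \mathcal F=\mathcal F_0(x)+z\,\mathcal U\sum_{e\in{\rm top}}x_e. \tag{2}$$
Their coefficients are polynomial in $z$, Yukawa factors included, and meromorphic in $\epsilon$. The polynomials $\mathcal U$ and $\mathcal F_0$ are real, and $\mathcal U>0$ inside the simplex. For $z\in\overline{\mathbb H}$ we therefore have ${\rm Im}\,\mathcal F\le0$, and the Feynman prescription is $\arg\mathcal F\in[-\pi,0]$.

The physical exponents are $s_0+\epsilon s_1$ with integer $s_0$. As usual, $J$ is defined by analytic continuation in the exponents [20]. Deviations from the physical exponents are auxiliary regulators, which are expanded one after another before $\epsilon$. The argument applies to every coefficient of this iterated Laurent expansion.

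Apply the functional equation to $x_e$, $\mathcal U$ and $\mathcal F$, regarded as polynomials in both $x$ and $z$. For large ${\rm Re}\,s$, integration by parts in $x$ leaves no boundary terms. After $n$ iterations we obtain
$$\mathsf b(s)\cdots\mathsf b(s+n-1)\,J(z;s)=\sum_jc_j(s)\,z^{p_j}\partial_z^{l_j}J(z;s+n+e_j). \tag{3}$$
Here $n$ is added to every exponent, the $c_j$ are polynomials, and the $e_j$ are vectors of non-negative integers. Since $z$ was treated as a variable, no denominator depends on $z$.

Choose $n$ so that all components of $s_0+n$ are positive. Each Laurent coefficient of $J$ is then a finite linear combination of terms $z^p\partial_z^l\mathcal L(z)$. The integrand of $\mathcal L$ is a product of positive integer powers of $x_e$, $\mathcal U$ and $\mathcal F$ with powers of their logarithms. Hence $\mathcal L$ is holomorphic in $\mathbb H$, continuous on $\overline{\mathbb H}$ and polynomially bounded. This gives (a) for $\mathcal L$.

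On the ray $z=-iy$, and on the real axis, the real and imaginary parts of this integrand are constructible, because $\ln\mathcal F=\ln|\mathcal F|+i\arg\mathcal F$. The same therefore holds for $\mathcal L$. On the ray, this gives a convergent series of the form (1). By the identity theorem it represents $\mathcal L$ throughout $\mathbb H\cap\{|z|>R\}$, which is (b).

On the real axis, $\mathcal L$ is real analytic outside a finite set. Near any other real point, let $g$ be the holomorphic extension of $\mathcal L|_{\mathbb R}$. The difference $\mathcal L-g$ is holomorphic in a lower half-disc, continuous up to its diameter and zero on it. It vanishes by the reflection principle, which gives (c).

Properties (a)–(c) are preserved by sums, products and $\partial_z$, where for (a) one uses Cauchy's estimate. They also hold for $z^{\pm1}$ and $\ln z$. Renormalisation and infrared subtraction introduce no other dependence on $z$. ∎

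### 2.2 Virtual two-loop amplitudes

At two loops, which includes the missing $hh$+jet amplitude, the radius can be determined.

**Proposition 2.** *For $L\le2$ and any multiplicity, the exponents in (1) are integers and one can take $R=\rho\equiv\hat s/4$.*

We work in the partonic centre-of-mass frame. There the energies of all external legs add up to $2\sqrt{\hat s}$, and each three-momentum is no longer than the corresponding energy. We will repeatedly use the following fact.

**Polygon bound.** *If a closed polygon in a Euclidean space has perimeter at most $2\sqrt{\hat s}$, every probability distribution on its vertices has variance at most $\rho$.*

To see this, choose two points that divide the perimeter in half. The distances from any vertex to these points add up to at most $\sqrt{\hat s}$. Every vertex therefore lies within $\sqrt{\hat s}/2$ of their midpoint.

A one-loop top integral is a Feynman parameter average of a power of $z-\Delta$, where $\Delta$ is the Minkowski variance of the momentum offsets of its lines. This is the variance of the time components minus that of the space components. Both lie in $[0,\rho]$, so $|\Delta|\le\rho$. This proves Proposition 2 for one-loop integrals and their products.

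#### Representation of the two-loop integrals

Every remaining graph has three chains of lines joining two junction vertices. Chains 1 and 2 form the top loop, and chain 3 is massless. Numerators only shift the dimension $d$ and the propagator powers $\nu_e$ by integers, so it suffices to treat scalar integrals.

Orient all chains away from the first junction. Line $e$ of chain $i$ carries momentum $k_i+q_e$, with $k_1+k_2+k_3=0$. The offset $q_e$ is the sum of the external momenta attached to that chain before $e$, outgoing ones counted with a minus sign. Legs at the first junction are assigned to chain 1.

We combine each chain separately, as in Ref. [21], using parameters $x_e$ that add up to one on that chain. Let $\bar q_i$ be the mean of the offsets on chain $i$, and let
$$\Delta_i=\sum_{e<e'}x_ex_{e'}(q_e-q_{e'})^2$$
be their variance. Give the three chains total parameters $u$, $\bar u=1-u$ and $u\bar uv$, and define
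$$r=\bar q_1+\bar q_2+\bar q_3,\qquad a=u\bar u\,r^2,\qquad b=u\bar u\,\Delta_3,\qquad c=u\Delta_1+\bar u\Delta_2. \tag{4}$$
Then $\mathcal U=u\bar u(1+v)$ and $\mathcal F/\mathcal U=z-c-bv-av/(1+v)$.

Let $\nu_i$ be the total propagator power of chain $i$, and put $\omega=\nu_1+\nu_2+\nu_3-d$, $\beta=d/2-\nu_3$ and $\zeta=z-c$. With the loop measure $d^dk/(i\pi^{d/2})$, the integral is
$$I(z)=\int_0^1\!du\;u^{\nu_1-\beta-1}\bar u^{\nu_2-\beta-1}\int\prod_e\frac{dx_e\,x_e^{\nu_e-1}}{\Gamma(\nu_e)}\;G, \tag{5}$$
$$G=\Gamma(\omega)\int_0^\infty\!dv\;v^{\nu_3-1}(1+v)^{-d/2}\Big(\zeta-bv-\frac{av}{1+v}\Big)^{-\omega}.$$

We first take $\nu_e>0$, $0<\beta<\frac12$, $\nu_{1,2}>\beta$, $\omega>0$, $d>1$ and $-{\rm Im}\,z$ large. All the following steps then converge absolutely. Expanding in $a$, separating $\zeta$ from $-bv$ by a Mellin–Barnes integral, and integrating over $v$ gives
$$G=\sum_{n\ge0}\frac{a^n}{n!\,\Gamma(\frac d2+n)}\int\frac{d\sigma}{2\pi i}\,\Gamma(-\sigma)\Gamma(\beta-\sigma)\Gamma(\omega+n+\sigma)\Gamma(\nu_3+n+\sigma)\,\frac{(-b-i0)^\sigma}{\zeta^{\omega+n+\sigma}}.$$
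The poles at $\sigma=k$ and $\sigma=\beta+k$, with $k=0,1,\dots$, yield
$$G=\frac{\pi}{\sin\pi\beta}\,(g_0-g_\beta),$$
$$g_\gamma=\sum_{n,k\ge0}\frac{\Gamma(\omega+\gamma+n+k)\,\Gamma(\nu_3+\gamma+n+k)}{n!\,k!\,\Gamma(\frac d2+n)\,\Gamma(1-\beta+2\gamma+k)}\;\frac{a^n(-b-i0)^{\gamma+k}}{\zeta^{\omega+\gamma+n+k}}. \tag{6}$$
These are Appell $F_4$ series, of the kind familiar from one-loop triangles [22].

To locate their singularities we use the weight
$$w_\alpha(t)=\frac{(1-t^2)^{\alpha-3/2}}{\sqrt\pi\,\Gamma(\alpha-\frac12)},\qquad \int_{-1}^1\!dt\;w_\alpha(t)\,t^{2n}=\frac{(2n)!}{4^n\,n!\,\Gamma(\alpha+n)}.$$
Its odd moments vanish. The binomial theorem then turns (6) into
$$g_\gamma=(-b-i0)^\gamma\,\Gamma(\omega+\gamma)\Gamma(\nu_3+\gamma)\int dt_1dt_2\;w_{d/2}(t_1)\,w_{1-\beta+2\gamma}(t_2)\;\frac{{}_2F_1(\omega+\gamma,\nu_3+\gamma;\frac12;Y/\zeta)}{\zeta^{\omega+\gamma}}, \tag{7}$$
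where $Y=(t_1\sqrt a+t_2\sqrt{-b})^2$.

The integrand is singular only for $z=c+\theta Y$ with $0\le\theta\le1$, and $\theta$ can be absorbed into $t_1$ and $t_2$. These points can be complex. The next lemma confines them to the disc bounded by the threshold.

#### A kinematic inequality

**Lemma.** *For all Feynman parameters and all $t_1,t_2\in[-1,1]$, one has $|c+Y|\le\rho$.*

*Proof.* Write $a=a_t-a_s$, $b=b_t-b_s$ and $c=c_t-c_s$, separating the non-negative contributions of the time and space components. Let $P_{\rm in}$ and $P_{\rm out}$ be the total incoming and outgoing momenta attached to chain 3. Put $P=P_{\rm in}-P_{\rm out}$ and $E=P_{\rm in}^0+P_{\rm out}^0$.

*Step 1.* For any vector $p$, the points $q_e$ of chain 1 and $-p-q_e$ of chain 2 lie on a closed polygon. Its sides are $p$, $P-p$ and the external momenta not attached to chain 3. With weights $ux_e$ and $\bar ux_e$, their variance is $c+u\bar u(\bar q_1+\bar q_2+p)^2$. Applying the polygon bound separately in time and in space gives
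$$c_t+u\bar u\,(\bar q_1^0+\bar q_2^0+p^0)^2\le\rho\qquad\text{if }\;-P^0_{\rm out}\le p^0\le P^0_{\rm in}, \tag{8}$$
$$c_s+u\bar u\,|\bar{\mathbf q}_1+\bar{\mathbf q}_2+\mathbf p|^2\le\rho\qquad\text{if }\;|\mathbf p|+|\mathbf P-\mathbf p|\le E. \tag{9}$$
Every offset $q_e$ of chain 3 is an allowed choice of $p$. Averaging over these choices gives the first two of the inequalities
$$c_t+a_t+b_t\le\rho,\qquad c_s+a_s+b_s\le\rho,\qquad |b|\le\rho/4. \tag{10}$$
The third follows from $u\bar u\le\frac14$ and the polygon bound for chain 3 itself. In particular, $|c|$, $|a+b|$ and $|c+a+b|$ are at most $\rho$.

*Step 2.* Suppose $b<0$. On chain 3, each $P_{\rm in}-q_e$ is future causal, that is, a sum of physical momenta. So is the mean, and
$$(P_{\rm in}-\bar q_3)^2=\sum_ex_e(P_{\rm in}-q_e)^2-\Delta_3\ge|\Delta_3|.$$
Hence $P^0_{\rm in}-\bar q_3^0\ge\sqrt{|\Delta_3|}$. In the same way, $\bar q_3^0+P^0_{\rm out}\ge\sqrt{|\Delta_3|}$. Both values $p^0=\bar q_3^0\pm\sqrt{|\Delta_3|}$ are therefore allowed in (8), and
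$$c_t+\big(\sqrt{a_t}+\sqrt{|b|}\big)^2\le\rho\qquad(b\le0). \tag{11}$$
The case $b=0$ is contained in (10).

*Step 3.* Suppose $b>0$. On chain 3, write $q_e=\kappa_e-\ell_e$, where $\kappa_e$ and $\ell_e$ are the partial sums of incoming and of outgoing momenta. Their increments are future causal and so have non-negative scalar products. Their variances thus satisfy $\Delta_{\rm in},\Delta_{\rm out}\ge0$ and $\Delta_3\le\Delta_{\rm in}+\Delta_{\rm out}$.

The spatial part of the mean $\bar\kappa$ lies in the solid ellipsoid $|\mathbf y|+|\mathbf P_{\rm in}-\mathbf y|\le P^0_{\rm in}$. For a boundary point $\mathbf y$, put $y=(|\mathbf y|,\mathbf y)$, so that $y$ and $P_{\rm in}-y$ are null. The vector $\kappa_e-y$ cannot be future timelike, since $P_{\rm in}-y=(P_{\rm in}-\kappa_e)+(\kappa_e-y)$ would then be timelike. It cannot be past timelike, since $y=\kappa_e+(y-\kappa_e)$ would then be timelike. Therefore
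$$0\ge\sum_ex_e(\kappa_e-y)^2=\Delta_{\rm in}+(\bar\kappa-y)^2\ge\Delta_{\rm in}-|\bar{\boldsymbol\kappa}-\mathbf y|^2.$$
So the ellipsoid contains the ball of radius $\sqrt{\Delta_{\rm in}}$ around $\bar{\boldsymbol\kappa}$. The analogous statement holds for the outgoing momenta.

By the triangle inequality, $\mathbf p=\bar{\mathbf q}_3+(\sqrt{\Delta_{\rm in}}+\sqrt{\Delta_{\rm out}})\,\mathbf n$ is then allowed in (9) for every unit vector $\mathbf n$. Taking $\mathbf n$ along $\mathbf r$ gives
$$c_s+\big(\sqrt{a_s}+\sqrt b\big)^2\le\rho\qquad(b\ge0). \tag{12}$$

*Step 4.* If $a\ge0\ge b$, then $Y$ is real and non-negative, and $-\rho\le c\le c+Y\le\rho$ by (11). If $a\le0\le b$, then $Y$ is real and non-positive, and $\rho\ge c\ge c+Y\ge-\rho$ by (12).

It remains to treat $ab>0$. With $a'=t_1^2a$ and $b'=t_2^2b$,
$$|c+Y|^2=(c+a'+b')^2-4cb'.$$
For $cb\ge0$ this is at most $(c+a+b)^2\le\rho^2$.

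For $cb<0$ it equals $(|a'|+|b'|-|c|)^2+4|c||b'|$. This is a convex function of $|a'|$, and $0\le|a'|\le\rho-|b'|$ by (10). At the lower end it equals $(|c|+|b'|)^2$, which is at most $\rho^2$ by (11) or (12). At the upper end it equals $\rho^2-|c|\,(2\rho-|c|-4|b'|)$, which is at most $\rho^2$ by (10). ∎

#### Proof of Proposition 2

By the lemma, $z^{\omega+\gamma}$ times the last fraction in (7) is holomorphic in $1/z$ for $|z|>\rho$. On any smaller disc in $1/z$, it is also holomorphic in $c$, $\sqrt a$, $\sqrt{-b}$, $t_1$ and $t_2$ near their compact ranges. After the $t$ integrations it is even in both square roots. It is therefore holomorphic in $a$, $b$ and $c$, and so smooth in the Feynman parameters.

All other factors under the integrals in (5) and (7) are complex powers of real polynomials and do not depend on $z$. By the functional equation, they continue to distributions that are meromorphic in $\nu_e$ and $d$ and are supported in the compact integration domain. Applying such a distribution preserves holomorphy in $1/z$. Hence
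$$I(z)=z^{-\omega}\,H(1/z)+z^{-\omega-\beta}\,S(1/z), \tag{13}$$
where $H$ and $S$ are holomorphic for $|z|>\rho$ and meromorphic in the regulators. At the physical point $\omega$ and $\beta$ are integers, so the Laurent expansion of (13) has the form (1) with integer $\lambda$. ∎

Equations (4)–(6) also give every LME coefficient explicitly. The coefficients of $H$ are finite sums of ratios of Gamma functions times polynomials in the invariants. Those of $S$ involve only the massless one-loop integrals of chain 3. For $hh$+jet this chain carries at most three partons, so nothing beyond the box with one off-shell leg occurs.

### 2.3 Summation weights

For $h>0$ and a positive integer $M$, let $\tau$ be the sum of $M$ independent variables, each uniform on $[0,h]$. Write $\langle\cdot\rangle$ for the average over $\tau$, and define
$$\phi(\lambda)=\Big\langle\frac{\gamma(\lambda,\,im_t^2\tau)}{\Gamma(\lambda)}\Big\rangle, \tag{14}$$
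where $\gamma$ now denotes the lower incomplete Gamma function. Our approximant is the finite sum
$$\boxed{\;A_N=\sum_{\lambda\le N}\sum_{k=0}^{k_0}a_{\lambda k}\,(-\partial_\lambda)^k\big[\phi(\lambda)\,m_t^{-2\lambda}\big].\;} \tag{15}$$
For $\phi=1$ this is the truncated LME.

The construction is a Borel summation [23]. The Borel variable is the Schwinger proper time of the top lines, and it is cut off at $\tau$. The derivatives in $\lambda$ let us sum powers and logarithms together. This matters because Proposition 1(a) holds for the whole amplitude, and need not hold for the coefficient of each logarithm.

To analyse (15), define
$$\mathcal K(y)=\langle e^{iy\tau}\rangle=\Big(\frac{e^{ihy}-1}{ihy}\Big)^M,\qquad \mathcal S[f]=\frac1{2\pi i}\int_{-\infty-i\eta}^{\infty-i\eta}\!dz\;f(z)\,\frac{\mathcal K(z-m_t^2)}{z-m_t^2}. \tag{16}$$
The kernel is entire and $\mathcal K(0)=1$. For ${\rm Im}\,y\ge-\eta$ with $\eta>0$, it obeys
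$$|\mathcal K(y)|\le e^{Mh\eta}\,\min\big\{1,\,(2/(h|y|))^M\big\}. \tag{17}$$
If $f$ satisfies Proposition 1(a) with $K<M$, then $\mathcal S[f]$ converges and does not depend on $\eta$.

The Fourier transform of ${\rm Prob}(\tau>t)$ is $\mathcal K(y)/(iy)$ for ${\rm Im}\,y<0$. Fourier inversion therefore gives $\mathcal S[e^{-izt}]=e^{-im_t^2t}\,{\rm Prob}(\tau>t)$. Inserting
$$z^{-\lambda}=\frac{i^\lambda}{\Gamma(\lambda)}\int_0^\infty\!dt\;t^{\lambda-1}e^{-izt}$$
yields
$$\mathcal S[z^{-\lambda}]=\phi(\lambda)\,m_t^{-2\lambda} \tag{18}$$
for ${\rm Re}\,\lambda>0$. The identity extends by analyticity to ${\rm Re}\,\lambda>-M$. Differentiating in $\lambda$ shows that $A_N$ is $\mathcal S$ applied to the truncated series (1).

### 2.4 Real radiation and parton shower matching

In MiNNLO$_{\rm PS}$ [9], each $hh$+jet configuration receives a weight $\bar B$. Further radiation is generated from one-loop real matrix elements, which are known exactly, and then by the shower. The two-loop $hh$+jet correction enters $\bar B$ additively. The second-order hard coefficient enters it linearly through the luminosity factor. Neither affects the Sudakov form factors or the subsequent radiation.

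The showered prediction for an observable $O$ thus has the form
$$\sigma[O]=\sigma_{\rm known}[O]+\sum_j\int d\Phi_j\;w_j(\Phi_j)\,V_j(\Phi_j)\;O_j(\Phi_j). \tag{19}$$
The $V_j$ are the finitely many missing virtual terms, each a real bilinear in finite remainders and their conjugates. The weight $w_j\ge0$ collects the modulus of the remaining factors. The function $O_j$ is the average of $O$ over all later radiation, with any signs included, so that $|O_j|\le\sup|O|$. We use only this form, which also covers POWHEG for $hh$+jet.

Let $V_j^{(N)}$ be obtained by replacing each missing amplitude by (15). Let $B_j$ be a reference function that is positive almost everywhere, such as the squared one-loop matrix element. For a cap $\Omega>0$, we define $\sigma_{N,\Omega}$ by using in (19)
$$V_j^{(N,\Omega)}=\max\big\{-\Omega B_j,\;\min\{\Omega B_j,\,V_j^{(N)}\}\big\}. \tag{20}$$
The cap keeps the weights integrable in regions where $N$ is still too small.

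## 3 Results

### 3.1 Comparison with known results

For vanishing external momenta and one line per chain, (5) and (6) give
$$I=\frac{\Gamma(\omega)\,\Gamma(\beta)\,\Gamma(\nu_1-\beta)\,\Gamma(\nu_2-\beta)}{\Gamma(\nu_1)\,\Gamma(\nu_2)\,\Gamma(d/2)\,\Gamma(\nu_1+\nu_2-2\beta)}\;z^{-\omega}.$$
This is the known two-loop vacuum integral with masses $(m_t,m_t,0)$.

For general momenta, the leading term of $S$ in (13) is
$$\frac{\Gamma(\nu_1+\nu_2-\frac d2)}{\Gamma(\nu_1+\nu_2)}\;\times\;\Gamma(\nu_3-\tfrac d2)\int\prod_{e\in3}\frac{dx_e\,x_e^{\nu_e-1}}{\Gamma(\nu_e)}\,(-\Delta_3-i0)^{d/2-\nu_3}.$$
This is a top tadpole times the massless one-loop integral, as the hard-mass procedure [13] requires.

The radius in Proposition 2 cannot be improved in general, because the $gg\to hh$ amplitude has its top pair branch point at $z=\hat s/4$.

### 3.2 Amplitudes above the top quark threshold

**Theorem 1.** *Let $A$ be an amplitude with any number of loops and legs, and let $m_t^2\notin\mathcal E$. Choose $0<\delta\le m_t^2$ such that $A$ continues from $\mathbb H$ to a neighbourhood of the disc $|z-m_t^2|\le\delta$. Let $R'>R$. There are constants $C$, $K$ and $M_0$ such that*
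$$|A_N-A(m_t^2-i0)|\le C\left[(Mhm_t^2)^K\Big(\frac2{h\delta}\Big)^M+\Big(\frac{eMhR'}N\Big)^N\right] \tag{21}$$
*whenever $M\ge M_0$, $h\delta\ge2$ and $N\ge\max\{2,MhR'\}$. In particular:*

*(i) For $h=2e/\delta$ and $N=\lceil(1+2e^2R'/\delta)M\rceil$, the error is $O(M^Ke^{-M})$.*

*(ii) For the universal choice*
$$h=\frac{\ln N}{m_t^2},\qquad M=\Big\lfloor\frac N{\ln^2N}\Big\rfloor, \tag{22}$$
*the error is below $e^{-N/\ln^2N}$ for all sufficiently large $N$.*

*Proof.* Take $M_0$ larger than the growth exponents of $A$ and of the terms in (1). We bound $\mathcal S[A]-A(m_t^2-i0)$ and $\mathcal S[A]-A_N$ separately, writing $y=z-m_t^2$.

For the first difference, take $\eta=1/(Mh)$, which is less than $\delta$. Replace the part of the contour with $|{\rm Re}\,y|<\delta$ by two vertical segments up to $y=\pm\delta$ and the upper semicircle $|y|=\delta$. The pole that is crossed contributes $A(m_t^2-i0)$.

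On the new contour $|y|\ge\delta$, and (17) gives $|\mathcal K|\le e\,(2/(h|y|))^M$. The amplitude is bounded on the segments and on the semicircle. On the two half-lines, Proposition 1(a) bounds it by a constant times $(1+|z|)^K(Mhm_t^2)^K$. Integration gives the first term of (21).

The second difference is $\mathcal S[r_N]$, where $r_N$ is the part of (1) with $\lambda>N$. Here we take $\eta=N/(Mh)$, so that $R'\le\eta\le N\delta/2$. Fix $R''$ with $R<R''<R'$. On the contour,
$$|r_N(z)|\le C\,(R''/|z|)^N(1+|\ln z|)^{k_0},\qquad|\mathcal K|\le e^N,\qquad|y|\ge\eta.$$
Rescaling the integration variable by $\eta$ gives
$$|\mathcal S[r_N]|\le C\,(1+\ln N)^{k_0}\,(eR''/\eta)^N.$$
The logarithm is absorbed on replacing $R''$ by $R'$. This gives the second term of (21).

In case (i), $(2/(h\delta))^M=e^{-M}$, and the second term is at most $(1-M/N)^N\le e^{-M}$. In case (ii), the two terms are at most $N^K\big(2m_t^2/(\delta\ln N)\big)^M$ and $\big(eR'/(m_t^2\ln N)\big)^N$. Both are eventually much smaller than $e^{-N/\ln^2N}$. ∎

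The choice (22) needs no knowledge of $R$, $\delta$ or $\mathcal E$. A single sequence of weights thus serves for every process, loop order and phase space point.

### 3.3 Discussion of the rate

At two loops, Proposition 2 and case (i) show that an accuracy $\varepsilon$ is reached with
$$N\simeq\big(1+3.7\,\hat s/\delta\big)\,\ln(1/\varepsilon)$$
orders as $\varepsilon\to0$. The scaling $N\propto(R/\delta)\ln(1/\varepsilon)$ cannot be improved using only the analytic properties established above.

To see this, suppose $R\ge2(m_t^2+\delta)$. Take $f(z)=(z-\sqrt{z^2-R^2})/R$ on the branch that vanishes at infinity. Then $|f|\le1$ off the cut $[-R,R]$, and $|f|=1$ on it. Continued from below into the disc $|z-m_t^2|\le\delta$, it obeys $|f'/f|\le2/(\sqrt3R)$. The two functions
$$\pm\,e^{-2(N+1)\delta/(\sqrt3R)}\,f^{N+1}$$
therefore satisfy (a)–(c) and are bounded by one in $\mathbb H$, for $|z|>R$ and in that disc. All their coefficients with $\lambda\le N$ vanish. Any method that uses only those coefficients makes an error of at least $e^{-2(N+1)\delta/(\sqrt3R)}$ on one of them.

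### 3.4 NNLO plus parton shower matched results

**Theorem 2.** *Fix $m_h$ and use the weights (22). The following holds for Lebesgue-almost every $m_t$. If the exact-mass prediction (19) has finite absolute weight, in the sense that $\int w_j(|V_j|+B_j)\,d\Phi_j<\infty$ for all $j$, then*
$$\limsup_{N\to\infty}\;\sup_{|O|\le1}\big|\sigma_{N,\Omega}[O]-\sigma[O]\big|\;\le\;\sum_j\int d\Phi_j\;w_j\,\big(|V_j|-\Omega B_j\big)_+\,. \tag{23}$$
*The right-hand side tends to zero as $\Omega\to\infty$.*

*Proof.* The identity (3) may be chosen with coefficients rational in the momenta, so the amplitudes and their approximants are measurable in $(\Phi_j,m_t)$. At each phase space point, Theorem 1(ii) gives $V_j^{(N)}\to V_j$ for all but finitely many $m_t$. By Fubini's theorem, for almost every $m_t$ this convergence holds at almost every phase space point.

For $|O|\le1$, (19) bounds the difference of the two predictions by
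$$\sum_j\int d\Phi_j\;w_j\,\big|V_j^{(N,\Omega)}-V_j\big|,$$
which does not depend on $O$. The integrand is dominated by $w_j(\Omega B_j+|V_j|)$ and converges almost everywhere to $w_j(|V_j|-\Omega B_j)_+$. Dominated convergence gives (23). A second application, with the majorant $w_j|V_j|$, gives the limit $\Omega\to\infty$. ∎

The bound holds for all observables at once and for any shower. It is unchanged by Higgs boson decays and hadronisation. In the limit, the sample has the accuracy of the matching scheme, NNLO for inclusive observables and NLO for the $p_T^{hh}$ tail, with no approximation in the top quark mass. NLO accuracy in the tail requires only the two-loop amplitudes, for which Section 2.2 gives the radius and all coefficients.

## 4 Conclusions

We have shown that the large-mass expansion determines top-induced amplitudes above the top pair threshold, at any loop order and multiplicity, through the finite sums (15). At two loops the expansion converges exactly up to that threshold, including the logarithms from massless cuts. The rescaled HEFT amplitudes in present NNLO generators can therefore be replaced by a sequence that provably converges to the full theory. This requires neither an interpolation grid, nor threshold expansions, nor differential equations.

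Several limitations remain.

- We have not implemented the method and give no new cross sections. For two-loop $gg\to hh$, the existing codes [6] remain the practical choice.
- The number of orders grows like $\hat s/\delta$, and cancellations in (15) call for extended precision. Two-loop diphoton amplitudes have been expanded to more than thirty orders [24], but far fewer are available for the missing $hh$ amplitudes.
- We have not computed the constants in (21) or the distance $\delta$. Beyond two loops we have shown only that $R$ is finite.
- We have not located the set $\mathcal E$, which is why Theorem 2 is stated for almost every $m_t$. The Coleman–Norton picture [25] suggests that its positive points are the top pair thresholds, but we neither prove nor use this.
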